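\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\PIexp}{PIexp}
\DeclareMathOperator{\jet}{jet}

\begin{document}

\title[Algebraic numbers as growth rates]{Algebraic numbers as growth rates of languages and as PI-exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha>1$ be a real algebraic number. We prove that $\alpha$ is the minimum on $y>0$ of a sum $y^{\gamma_1}+\ldots+y^{\gamma_r}$ with integer exponents. Such minima occur in the work of Gordienko, Janssens and Jespers on graded PI-exponents. We deduce two realization theorems. First, the growth rates of infinite unambiguous context-free languages over $k\geqslant 2$ letters are exactly the algebraic numbers in $[1,k]$, and every positive algebraic number is the radius of convergence of a $\mathbb Q_+$-algebraic series. The latter was conjectured by Banderier and Drmota. Second, over any field, every real algebraic number $\alpha\geqslant 1$ is the PI-exponent of a finite dimensional non-associative algebra. The algebra can be chosen commutative, anticommutative or, if $\alpha\geqslant 2$, unital. Previously these exponents were known to be dense in $[1,\infty)$.
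\end{abstract}

\maketitle

\section{Introduction}

Many counting sequences that come from a finite object grow exponentially, and one would like to know which rates of growth are possible. For regular languages the answer is classical. The growth rate of an infinite regular language has a power that is a Perron number, i.e.\ a real algebraic integer which exceeds the absolute values of its other conjugates (see~\cite{BerReu}). By a theorem of Lind~\cite{Lind}, every positive number with this property occurs. In this paper we study the same question for context-free languages and for polynomial identities of finite dimensional algebras.

By the theorem of Chomsky and Sch\"utzenberger~\cite{ChoSch}, the generating series of an unambiguous context-free language is algebraic. Hence its growth rate is an algebraic number. Banderier and Drmota~\cite{BanDrm} studied the asymptotics of series defined by systems of polynomial equations with non-negative coefficients. They conjectured that, if rational coefficients are allowed, every positive algebraic number is the radius of convergence of such a series. They verified this for several families, among them the positive quadratic irrationalities. The question for integer coefficients, which is the one relevant to languages, is more delicate.

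For an algebra $A$ the counting sequence is the sequence of codimensions $c_n(A)$ of its polynomial identities, and the limit of $\sqrt[n]{c_n(A)}$ is called the PI-exponent. In characteristic $0$ it is an integer for associative PI-algebras~\cite{GiaZai} and for finite dimensional Lie, Jordan and alternative algebras~\cite{ZaiLie, GiaSheZai}. Giambruno, Mishchenko and Zaicev~\cite{GiaMisZai} showed that every real number $\alpha>1$ is the PI-exponent of some non-associative algebra, in general of infinite dimension. They also proved that the exponents of finite dimensional algebras are dense in $[1,2]$. Each of the numbers they obtained in finite dimension has a rational power. Zaicev and Repov\v s~\cite{ZaiRepUnit} proved that the exponents of finite dimensional unital algebras are dense in $[2,\infty)$. Further particular non-integer values appear in~\cite{ZaiUnit, ZaiRepFour}. As far as we know, the published results do not say whether a prescribed number, such as $3/2$ or $3-\sqrt2$, is the PI-exponent of a finite dimensional algebra.

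Our starting point is the method of Gordienko, Janssens and Jespers~\cite{GJJ} for semigroup graded algebras. They attach integer weights $\gamma_1,\ldots,\gamma_r$ to the elements of a basis in such a way that the total weight of a nonzero product is bounded. This imposes a linear inequality on the frequencies with which the basis elements can occur. The maximum of the function $\Phi(x)=\prod_i x_i^{-x_i}$ under this inequality equals the minimum of
$$\Psi(y)=y^{\gamma_1}+\ldots+y^{\gamma_r},$$
and in this way they obtain non-integer graded exponents such as $1+m+\sqrt m$. (The use of $\Phi$ on a region goes back to~\cite{GiaMisZai, VerZaiMis}.)

We run this method backwards. We start from a number $\alpha$, construct the critical point of $\Psi$, then the weights, and finally a language or an algebra governed by these weights. The central result is that \emph{every} real algebraic number $\alpha>1$ is the minimum of some $\Psi$, even with a single negative weight, equal to $-1$ (Theorem~\ref{TheoremWeights}). It has the following consequences.
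\begin{enumerate}
\item For each $k\geqslant2$, the growth rates of infinite unambiguous context-free languages over $k$ letters are exactly the algebraic numbers in $[1,k]$ (Theorem~\ref{TheoremLanguages}).
\item The conjecture of Banderier and Drmota holds. With integer coefficients one obtains exactly the algebraic numbers in $(0,1]$ as finite radii of convergence (Theorem~\ref{TheoremRadii}).
\item Over any field, every real algebraic number $\alpha\geqslant1$ is the PI-exponent of a finite dimensional algebra (Theorem~\ref{TheoremExponents}), and every real algebraic number $\alpha\geqslant2$ is the PI-exponent of a finite dimensional unital algebra (Theorem~\ref{TheoremUnital}).
\end{enumerate}
Thus, in contrast to the regular case, neither the denominator nor the conjugates of $\alpha$ give any obstruction. The first two statements are complete descriptions. The third one is a realization theorem, and we make no assertion about transcendental exponents.

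Besides~\cite{GJJ}, we use the following ideas of others. The existence of multiples with positive coefficients is due to Poincar\'e and P\'olya~\cite{Poincare, Polya}. Polynomials with non-negative integer coefficients and a prescribed simple root were studied by Handelman~\cite{Handelman}; here we need a prescribed double root. The greedy expansion in Section~\ref{SectionExistence} is that of R\'enyi~\cite{Renyi}. Our algebras extend the algebras attached to periodic words in~\cite{GiaMisZai}, and the passage to their commutative and anticommutative versions follows Mishchenko and Valenti~\cite{MisVal}.

The paper is organized in the following way. In Section~\ref{SectionWeights} we introduce weight systems and count words of a given weight. Section~\ref{SectionSteps} describes the steps of the construction of the weights. In Section~\ref{SectionInteger} we find an integer polynomial with a prescribed critical value, and in Section~\ref{SectionPositive} we show how to make its coefficients non-negative. The existence theorem for weight systems is proved in Section~\ref{SectionExistence}. Section~\ref{SectionLanguages} deals with languages and algebraic series, and Sections~\ref{SectionAlgebras} and~\ref{SectionUnital} deal with codimensions.

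We write $\mathbb Z_+$ and $\mathbb Q_+$ for the sets of non-negative integers and non-negative rational numbers, and $[x]$ for the integer part of $x\in\mathbb R$. Algebras are not assumed to be associative or unital. Products without brackets are left-normed, e.g.\ $xyz=(xy)z$.

\section{Weight systems}\label{SectionWeights}

By a \textit{weight system} we mean a tuple of integers $\gamma=(\gamma_1,\ldots,\gamma_r)$ such that
$$-1=\gamma_1<\gamma_2\leqslant\ldots\leqslant\gamma_r,\qquad \gamma_r>0.$$
Put $\Psi(y)=\sum_{i=1}^r y^{\gamma_i}$. The function $t\mapsto\Psi(e^t)$ is strictly convex and tends to $+\infty$ as $t\to\pm\infty$. Hence $\Psi$ has a unique critical point $\zeta>0$, and
$$\alpha(\gamma):=\min_{y>0}\Psi(y)=\Psi(\zeta).$$
Since $\Psi'(1)=\sum_i\gamma_i\geqslant0$, we have $\zeta\leqslant1$. Both $\zeta$ and $\alpha(\gamma)$ are algebraic, and
\begin{equation}\label{EqZetaAlpha}
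1\leqslant\zeta^{-1}<\alpha(\gamma).
\end{equation}

In the rest of this section $\alpha=\alpha(\gamma)$. The numbers $p_i:=\zeta^{\gamma_i}/\alpha$ satisfy
\begin{equation}\label{EqGibbs}
\sum_{i=1}^r p_i=1,\qquad \sum_{i=1}^r\gamma_ip_i=0.
\end{equation}
This is the point at which the constrained maximum of $\Phi$ is attained in~\cite{GJJ}.

Consider letters $a_1,\ldots,a_r$ with weights $\theta(a_i):=\gamma_i$. The weight $\theta(w)$ of a word $w$ is the sum of the weights of its letters. The next two lemmas are the form of the estimates from~\cite{GJJ} that we need.

\begin{lemma}\label{LemmaUpperWords}
Let $n\in\mathbb Z_+$ and $c\in\mathbb Z$. There are at most $\zeta^{-c}\alpha^n$ words $w$ of length $n$ with $\theta(w)\leqslant c$.
\end{lemma}
\begin{proof}
The sum of $\zeta^{\theta(w)}$ over all words of length $n$ equals $\alpha^n$. Since $\zeta\leqslant1$, each word with $\theta(w)\leqslant c$ contributes at least $\zeta^c$.
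\end{proof}

Up to a polynomial factor, this bound is attained by the rearrangements of a single word.

\begin{lemma}\label{LemmaLowerWords}
There exist $C,c>0$ with the following property. For every $n\geqslant1$ one can choose $n_1,\ldots,n_r\in\mathbb Z_+$, with sum $\ell$, such that
$$\sum_{i=1}^r\gamma_in_i=0,\qquad n-c\leqslant\ell\leqslant n,\qquad
\frac{\ell!}{n_1!\cdots n_r!}\geqslant Cn^{\frac{1-r}2}\alpha^n.$$
\end{lemma}
\begin{proof}
Put $n_i=[p_in]$ for $i\geqslant2$ and $n_1=\sum_{i\geqslant2}\gamma_in_i$. By~(\ref{EqGibbs}), $p_1=\sum_{i\geqslant2}\gamma_ip_i$. Hence all differences $p_in-n_i$ are non-negative and bounded independently of $n$. This gives the first two assertions.

By the Stirling formula, $n_i!$ and $\ell!$ coincide, up to factors bounded away from $0$ and $\infty$, with $\sqrt n\,(p_in/e)^{n_i}$ and $\sqrt n\,(n/e)^\ell$, respectively. Up to such a factor, the multinomial coefficient is therefore
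$$n^{\frac{1-r}2}\prod_{i=1}^rp_i^{-n_i}=n^{\frac{1-r}2}\alpha^\ell\zeta^{-\sum_i\gamma_in_i}=n^{\frac{1-r}2}\alpha^\ell.\qedhere$$
\end{proof}

\section{Main steps of the construction of the weights}\label{SectionSteps}

Let $\alpha>1$ be algebraic. We have to find $\zeta>0$ and $h\in\mathbb Z_+[y]$ such that $\Psi=y^{-1}+h$ satisfies $\Psi(\zeta)=\alpha$ and $\Psi'(\zeta)=0$. For a real Laurent polynomial $f$ and a fixed $\zeta>0$ we put
$$\jet f:=\bigl(f(\zeta),\ \zeta f'(\zeta)\bigr).$$
The map $\jet$ is linear, and both coordinates of $\jet f$ are non-negative if $f\in\mathbb R[y]$ has non-negative coefficients. Our aim is $\jet\Psi=(\alpha,0)$.

We call a pair $(m,\zeta)$ \textit{admissible} if $m\in\mathbb Z[y]$, $m(0)=1$, the number $\zeta\in(0,1)$ is a simple root of $m$, and every other complex root of $m$ has absolute value greater than $\zeta$ and is not a positive real number. Adding a multiple of $m^2$ to $f$ does not change $\jet f$.

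The construction has three steps.

\textbf{(a)} We find an admissible pair with $\zeta$ in a prescribed interval and a polynomial $g\in\mathbb Z[y]$ with $\jet g=(\alpha,0)$. The signs of the coefficients of $g$ are not controlled. In general $\zeta$ does not belong to $\mathbb Q(\alpha)$. This is Lemma~\ref{LemmaIntegerJet}.

\textbf{(b)} We show that an integer polynomial is congruent modulo $m^2$ to an element of $\mathbb Z_+[y]$, provided that the first coordinate of its jet is positive and very small, while the second is bounded below by a positive constant. How small the first coordinate has to be depends on $m$. This is Lemma~\ref{LemmaPositive}.

\textbf{(c)} We take $\zeta^{-1}$ slightly less than $\alpha$. With $m$ already fixed, we subtract from $g$ the term $y^{-1}$ and a long initial part of an expansion of $\alpha-\zeta^{-1}$ in powers of $\zeta$. The remainder satisfies the assumptions of (b). This gives Theorem~\ref{TheoremWeights}.

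\section{Integer polynomials with a prescribed critical value}\label{SectionInteger}

The lemma below takes care of the denominator and of the conjugates of $\alpha$.

\begin{lemma}\label{LemmaIntegerJet}
Let $\alpha$ be a real algebraic number and let $0<x_1<x_2<1$. Then there exist an admissible pair $(m,\zeta)$ with $x_1<\zeta<x_2$ and $g\in\mathbb Z[y]$ such that $g(\zeta)=\alpha$ and $g'(\zeta)=0$.
\end{lemma}
\begin{proof}
Let $K=\mathbb Q(\alpha)\subset\mathbb R$ and let $\sigma$ run over the embeddings $K\to\mathbb C$. Since $K$ is dense in $K\otimes_{\mathbb Q}\mathbb R$, there exists $\beta\in K$ with $|\beta-3|<\frac12$ and $|\sigma(\beta)+1|<\frac12$ for all $\sigma\ne\mathrm{id}$. Multiplying $\beta$ by a positive integer, we obtain an algebraic integer $\beta>0$ such that
\begin{equation}\label{EqBeta}
|\sigma(\beta)|<\beta\quad\text{and}\quad\operatorname{Re}\sigma(\beta)<0\qquad\text{for all }\sigma\ne\mathrm{id}.
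\end{equation}
In particular, no $\sigma\neq\mathrm{id}$ fixes $\beta$. Hence $K=\mathbb Q[\beta^{-1}]$, and the polynomial
$$\mu(t):=\prod_\sigma\bigl(1-\sigma(\beta)t\bigr)\in\mathbb Z[t]$$
has simple roots.

Choose $G_0,G_1\in\mathbb Q[t]$ with
$$G_0(\beta^{-1})=\alpha,\qquad G_1(\beta^{-1})=-\frac{G_0'(\beta^{-1})}{\mu'(\beta^{-1})},$$
and put $G=G_0+\mu G_1$. Then $G(\beta^{-1})=\alpha$ and $G'(\beta^{-1})=0$. Let $N_0$ be a positive integer with $N_0G\in\mathbb Z[t]$.

The length of the interval
$$\left(\frac1{\beta x_2^k(1+x_2)},\ \frac1{\beta x_1^k(1+x_1)}\right)$$
tends to infinity with $k$. Fix an integer $k\geqslant1$ for which this interval contains a multiple $N$ of $N_0$, and put
$$q(y):=Ny^k(1+y),\qquad m(y):=\mu(q(y)).$$
The function $q$ is increasing on $[0,\infty)$ and $q(x_1)<\beta^{-1}<q(x_2)$. Hence $q(y)=\beta^{-1}$ has a unique positive solution $\zeta$, and $x_1<\zeta<x_2$.

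We claim that $(m,\zeta)$ is admissible. Clearly, $m\in\mathbb Z[y]$ and $m(0)=1$. The root $\zeta$ is simple since $\mu'(\beta^{-1})q'(\zeta)\ne0$. Let $\xi$ be any root of $m$, so that $q(\xi)=\sigma(\beta)^{-1}$ for some $\sigma$. If $\xi>0$, then $q(\xi)>0$. By~(\ref{EqBeta}), $\sigma=\mathrm{id}$ and $\xi=\zeta$. If $|\xi|\leqslant\zeta$, then
$$\beta^{-1}\leqslant|\sigma(\beta)|^{-1}=N|\xi|^k|1+\xi|\leqslant N\zeta^k(1+\zeta)=\beta^{-1}.$$
Thus $|\xi|=\zeta$ and $|1+\xi|=1+\zeta$, and again $\xi=\zeta$. The claim is proved.

Finally, put
$$g(y):=\bigl(1-m(y)^2\bigr)\,G(q(y)).$$
Since $m\in1+N\mathbb Z[y]$, all coefficients of $1-m^2$ are divisible by $N$. Hence $g\in\mathbb Z[y]$. The polynomial $m^2$ has a double root at $\zeta$, so
$$g(\zeta)=G(\beta^{-1})=\alpha,\qquad g'(\zeta)=G'(\beta^{-1})q'(\zeta)=0.\qedhere$$
\end{proof}

\section{Non-negative coefficients modulo $m^2$}\label{SectionPositive}

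In this section $(m,\zeta)$ is a fixed admissible pair. Write
$$m^2=(y-\zeta)^2w(y),\qquad w\in\mathbb R[y].$$
Then $w$ is positive on $[0,\infty)$ and has no roots in the disc $|y|\leqslant\zeta$.

By the theorem of Poincar\'e and P\'olya~\cite{Poincare, Polya}, if a real polynomial $w$ is positive on $[0,\infty)$, then for large $s$ all coefficients of $(1+y)^sw$ in degrees $0,\ldots,s+\deg w$ are positive. After scaling, we obtain a multiple
$$W=\sum_{j=0}^dW_jy^j$$
of $w$ with $W_j\geqslant1$ for all $0\leqslant j\leqslant d$. Put $\kappa:=\zeta W'(\zeta)/W(\zeta)\geqslant0$. Then
\begin{equation}\label{EqJetW}
\jet(y^jW)=\zeta^jW(\zeta)\cdot(1,\ \kappa+j).
\end{equation}

First we show that any class modulo $w$ contains a real polynomial with non-negative coefficients and an arbitrarily small jet.

\begin{lemma}\label{LemmaModW}
Let $g\in\mathbb R[y]$, $L\in\mathbb Z_+$ and $\eta>0$. There exists $h_1\in y^L\mathbb R[y]$ with non-negative coefficients such that $h_1\equiv g\pmod w$ and both coordinates of $\jet h_1$ are at most $\eta$.
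\end{lemma}
\begin{proof}
If $w$ is constant, take $h_1=0$. Otherwise choose $\rho>\zeta$ smaller than the absolute values of all roots of $w$. Multiplication by $y$ is an invertible operator on $\mathbb R[y]/(w)$, and the spectral radius of its inverse is less than $\rho^{-1}$. Hence there exists $C>0$ such that for every $j\geqslant1$ we have $g\equiv y^jg_j\pmod w$, where $\deg g_j<\deg w$ and the coefficients of $g_j$ have absolute values at most $C\rho^{-j}$.

The polynomial $h_1=y^j(g_j+C\rho^{-j}W)$ has non-negative coefficients and is congruent to $g$ modulo $w$. Both coordinates of its jet are $O\bigl(j(\zeta/\rho)^j\bigr)$. It remains to take $j\geqslant L$ large.
\end{proof}

To pass to integer coefficients we will round a quotient by $m^2$. For this we need a real solution whose coefficients are large in all degrees from the lowest to the highest. It is essential that the number $\varepsilon$ below does not depend on $g$.

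\begin{lemma}\label{LemmaPositive}
For every $\delta>0$ there exists $\varepsilon>0$ with the following property. If $g\in\mathbb Z[y]$ satisfies
$$0<g(\zeta)<\varepsilon,\qquad\zeta g'(\zeta)\geqslant\delta,$$
then there exists $h\in\mathbb Z_+[y]$ with $h(0)=0$ and $\jet h=\jet g$.
\end{lemma}
\begin{proof}
Let $B$ be the sum of the absolute values of the coefficients of $m^2$. For integers $D\geqslant L\geqslant1$ put
$$h_{L,D}:=B\,W\cdot(y^L+y^{L+1}+\ldots+y^D).$$
Its coefficients are at least $B$ in the degrees $L,\ldots,D+d$ and vanish in all other degrees. By~(\ref{EqJetW}), there exists $C>0$, independent of $L$ and $D$, such that both coordinates of $\jet h_{L,D}$ are at most $CL\zeta^L$.

Choose $\varepsilon\in(0,1)$ so small that for every $u\in(0,\varepsilon)$ the integer $L=[u^{-1/2}]$ satisfies
\begin{equation}\label{EqChoiceL}
CL\zeta^L\leqslant\frac{\min(u,\delta)}4,\qquad\kappa+L\leqslant\frac\delta{2u}.
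\end{equation}
This is possible since $(L+1)^{-2}<u\leqslant L^{-2}$ and $\zeta<1$.

Let $g$ be as in the statement. Put $(u,v):=\jet g$ and $L:=[u^{-1/2}]$. Take $h_1$ from Lemma~\ref{LemmaModW} with $\eta=\min(u,\delta)/4$. Since $m(0)=1$, the polynomial
$$\tilde g:=(1-m^2)^Lg$$
belongs to $y^L\mathbb Z[y]$, and it is congruent to $g$ modulo $m^2$. Fix an integer $D$ greater than each of the numbers $L$, $\deg h_1$, $\deg\tilde g$ and $2v/u$.

Let $(u',v'):=\jet(g-h_1-h_{L,D})$. By~(\ref{EqChoiceL}) and the choice of $h_1$,
$$\frac u2\leqslant u'\leqslant u,\qquad\frac\delta2\leqslant v'\leqslant v.$$
Therefore,
$$\kappa+L\leqslant\frac\delta{2u}\leqslant\frac{v'}{u'}\leqslant\frac{2v}u\leqslant\kappa+D.$$
Now~(\ref{EqJetW}) shows that $(u',v')=\jet\bigl((c_1y^L+c_2y^D)W\bigr)$ for some real $c_1,c_2\geqslant0$. Put
$$H:=h_1+h_{L,D}+(c_1y^L+c_2y^D)W.$$
Then $H\equiv g\pmod w$ and $\jet H=\jet g$. Since $w(\zeta)\ne0$, we get $H\equiv g\pmod{m^2}$ in $\mathbb R[y]$. The coefficients of $H$ are at least $B$ in the degrees $L,\ldots,D+d$ and vanish in all other degrees.

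Write $H-\tilde g=m^2Q$ with $Q\in\mathbb R[y]$. Then $y^L$ divides $Q$ and $\deg Q\leqslant D+d-\deg m^2$. Let $Q_0\in\mathbb Z[y]$ be obtained from $Q$ by replacing each coefficient with its integer part, and put
$$h:=\tilde g+m^2Q_0=H-m^2(Q-Q_0).$$
The first expression shows that $h\in y^L\mathbb Z[y]$ and $\jet h=\jet g$. The coefficients of $m^2(Q-Q_0)$ have absolute values at most $B$ and vanish outside the degrees $L,\ldots,D+d$. Hence the second expression shows that all coefficients of $h$ are non-negative.
\end{proof}

\section{Existence theorem for weight systems}\label{SectionExistence}

We can now describe all values of $\alpha(\gamma)$.

\begin{theorem}\label{TheoremWeights}
A real number $\alpha$ equals $\alpha(\gamma)=\min\limits_{y>0}\sum_{i=1}^ry^{\gamma_i}$ for some weight system $\gamma$ if and only if $\alpha$ is algebraic and $\alpha>1$.
\end{theorem}
\begin{proof}
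The necessity was noted in Section~\ref{SectionWeights}. Let $\alpha>1$ be algebraic. Fix $b\in(\alpha^{-1},1)$ and an integer $J\geqslant1$ such that
\begin{equation}\label{EqTail}
\alpha\sum_{j>J}jb^j\leqslant\frac12.
\end{equation}
The numbers $y\in(\alpha^{-1},b)$ with $\alpha-y^{-1}<\alpha^{-J}$ form a non-empty open interval. By Lemma~\ref{LemmaIntegerJet}, there exist an admissible pair $(m,\zeta)$ with $\zeta$ in this interval and $g\in\mathbb Z[y]$ with $\jet g=(\alpha,0)$.

Put $u_J:=\alpha-\zeta^{-1}$. Then $0<u_J<\alpha^{-J}<\zeta^J$. For $j>J$ let $d_j$ be the largest integer with $d_j\zeta^j<u_{j-1}$, and put $u_j:=u_{j-1}-d_j\zeta^j$. By induction,
$$0<u_j\leqslant\zeta^j,\qquad0\leqslant d_j<\zeta^{-1}<\alpha\qquad\text{for all }j>J.$$

Let $\varepsilon$ be the number given by Lemma~\ref{LemmaPositive} for $(m,\zeta)$ and $\delta=\frac12$. Choose $n>J$ with $\zeta^n<\varepsilon$, and put
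$$p(y):=\sum_{j=J+1}^nd_jy^j\in\mathbb Z_+[y],\qquad g_1:=g-\frac{1-m^2}y-p\in\mathbb Z[y].$$
By~(\ref{EqTail}), $\zeta p'(\zeta)\leqslant\frac12$. The polynomial $(1-m^2)/y$ has the same jet as $y^{-1}$, namely $(\zeta^{-1},-\zeta^{-1})$. Hence
$$g_1(\zeta)=u_n\in(0,\varepsilon),\qquad\zeta g_1'(\zeta)=\zeta^{-1}-\zeta p'(\zeta)\geqslant\frac12.$$
By Lemma~\ref{LemmaPositive}, there exists $h\in\mathbb Z_+[y]$ with $h(0)=0$ and $\jet h=\jet g_1$. In particular, $h\ne0$.

The Laurent polynomial $\Psi:=y^{-1}+p+h$ satisfies $\jet\Psi=\jet g=(\alpha,0)$. Its exponents, each repeated as many times as the corresponding coefficient, form a weight system $\gamma$. The unique positive critical point of $\Psi$ is $\zeta$, and so $\alpha(\gamma)=\Psi(\zeta)=\alpha$.
\end{proof}

\section{Context-free languages and algebraic series}\label{SectionLanguages}

The \textit{growth rate} of a language $\mathcal L$ is $\limsup_{n\to\infty}\sqrt[n]{t_n}$, where $t_n$ is the number of words of length $n$ in $\mathcal L$. A context-free language is \textit{unambiguous} if it has a grammar in which every word has at most one derivation tree.

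Following~\cite{BanDrm}, we call a power series \textit{$\mathbb Q_+$-algebraic} if it is a component of the solution of a well-defined system
$$T_i=P_i(z,T_1,\ldots,T_s),\qquad1\leqslant i\leqslant s,$$
of polynomial equations with coefficients in $\mathbb Q_+$. If the coefficients lie in $\mathbb Z_+$, we call it \textit{$\mathbb Z_+$-algebraic} ($\mathbb N$-algebraic in~\cite{BanDrm}). The only systems that we construct are single equations $T=z\varphi(T)$, which are always well defined.

All $\mathbb Q_+$-algebraic series are algebraic over $\mathbb Q(z)$, and so are the generating series of unambiguous context-free languages~\cite{ChoSch, BanDrm}. If the radius of convergence of such a series is finite, then it is a positive algebraic number. Indeed, by Pringsheim's theorem it is a singular point, and hence a root of the discriminant or of the leading coefficient of the minimal equation of the series.

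Let $\gamma$ be a weight system. Denote by $\mathcal L(\gamma)$ the \L ukasiewicz language over $\lbrace a_1,\ldots,a_r\rbrace$ generated by the grammar
$$S\to a_iS^{\gamma_i+1},\qquad1\leqslant i\leqslant r.$$
It consists of the words of weight $-1$ all of whose proper prefixes have non-negative weight. The grammar is unambiguous since each rule begins with its own letter. The generating series $T(z)=\sum_nt_nz^n$ satisfies
\begin{equation}\label{EqTrees}
T=z\varphi(T),\qquad\varphi(y):=y\Psi(y)\in\mathbb Z_+[y].
\end{equation}

The next lemma is classical (see~\cite{FlaSed}). We derive it from the estimates of Section~\ref{SectionWeights}.

\begin{lemma}\label{LemmaLukasiewicz}
The growth rate of $\mathcal L(\gamma)$ equals $\alpha(\gamma)$.
\end{lemma}
\begin{proof}
By the Lagrange inversion formula, $nt_n$ is the coefficient of $y^{-1}$ in $\Psi(y)^n$, i.e.\ the number of all words of length $n$ and weight $-1$. Lemma~\ref{LemmaUpperWords} gives $t_n\leqslant\alpha(\gamma)^n$.

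Take $n_1,\ldots,n_r$ and $\ell$ from Lemma~\ref{LemmaLowerWords}. Appending $a_1$ to a word that contains each $a_i$ exactly $n_i$ times, we get a word of weight $-1$. Hence
$$(\ell+1)t_{\ell+1}\geqslant Cn^{\frac{1-r}2}\alpha(\gamma)^n.$$
Since $n-\ell$ is bounded, the lemma follows.
\end{proof}

The alphabet of $\mathcal L(\gamma)$ may be very large. We reduce it by a code in which the length of a codeword is an affine function of the weight.

\begin{theorem}\label{TheoremLanguages}
Let $k\geqslant2$. A real number $\alpha$ is the growth rate of an infinite unambiguous context-free language over an alphabet of $k$ letters if and only if $\alpha$ is algebraic and $1\leqslant\alpha\leqslant k$.
\end{theorem}
\begin{proof}
The necessity follows from the remarks above, since $t_n\leqslant k^n$ and $t_n\geqslant1$ for infinitely many $n$. The values $1$ and $k$ are the growth rates of the set of all powers of one letter and of the set of all words.

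Let $1<\alpha<k$ be algebraic. Choose an integer $M\geqslant2$ with $\alpha^M\leqslant k^{M-1}$. By Theorem~\ref{TheoremWeights}, there exists a weight system $\gamma$ with $\alpha(\gamma)=\alpha^M$. Put
$$l_i:=M+(M-1)\gamma_i\geqslant1.$$
By~(\ref{EqZetaAlpha}), $k^{1-M}\leqslant\alpha^{-M}<\zeta$. Since $\gamma_i\geqslant0$ for $i\geqslant2$, we obtain
$$\sum_{i=1}^rk^{-l_i}\leqslant\frac1k+k^{-M}\sum_{i=2}^r\zeta^{\gamma_i}\leqslant\frac1k+k^{-M}\alpha^M\leqslant\frac2k\leqslant1.$$
By Kraft's theorem, there exist words $v_1,\ldots,v_r$ over $k$ letters, of lengths $l_1,\ldots,l_r$, such that $v_i$ is not a prefix of $v_j$ for $i\ne j$.

The substitution $a_i\mapsto v_i$ is injective on words. Hence the grammar with the rules $S\to v_iS^{\gamma_i+1}$ is unambiguous and generates a bijective image of $\mathcal L(\gamma)$. Every word of length $n$ in $\mathcal L(\gamma)$ has weight $-1$, so its image has length $Mn-(M-1)$. By Lemma~\ref{LemmaLukasiewicz}, the growth rate of the image is $\alpha(\gamma)^{1/M}=\alpha$.
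\end{proof}

The first assertion of the next theorem is the conjecture of Banderier and Drmota.

\begin{theorem}\label{TheoremRadii}
The finite radii of convergence of $\mathbb Q_+$-algebraic series are exactly the positive algebraic numbers. The finite radii of convergence of $\mathbb Z_+$-algebraic series are exactly the algebraic numbers in $(0,1]$. In both cases every value is attained by a single equation of the form $T=z\varphi(T)$.
\end{theorem}
\begin{proof}
We have seen that the finite radii are positive and algebraic. A series with integer coefficients which is not a polynomial has radius at most $1$.

Let $\rho\in(0,1)$ be algebraic. Choose $\gamma$ with $\alpha(\gamma)=\rho^{-1}$. By Lemma~\ref{LemmaLukasiewicz}, the solution of~(\ref{EqTrees}) has radius of convergence $\rho$. The equation $T=z(1+T)$ gives $\rho=1$.

If $\rho>0$ is an arbitrary algebraic number, choose a positive $c\in\mathbb Q$ with $c\rho<1$, and an equation $T=z\varphi(T)$ whose solution has radius $c\rho$. Then $T(cz)$ solves the equation with $c\varphi$ in place of $\varphi$ and has radius $\rho$.
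\end{proof}

\section{Finite dimensional algebras with a prescribed PI-exponent}\label{SectionAlgebras}

Let $F$ be an arbitrary field. Denote by $P_n$ the space of multilinear non-associative polynomials over $F$ in $n$ variables, and by $\Id(A)$ the ideal of polynomial identities of an $F$-algebra $A$. Put
$$c_n(A):=\dim\frac{P_n}{P_n\cap\Id(A)},\qquad\PIexp(A):=\lim_{n\to\infty}\sqrt[n]{c_n(A)},$$
if the limit exists. If $\mathcal B$ is a basis of $A$, then $c_n(A)$ is the dimension of the space of functions $\mathcal B^n\to A$ defined by the elements of $P_n$.

Let $\gamma$ be a weight system. We define the algebra $A(\gamma)$ with the basis $\mathcal B$ consisting of the \textit{letters} $a_1,\ldots,a_r$ and the \textit{states} $b_{ij}$, where $2\leqslant i\leqslant r$ and $0\leqslant j\leqslant\gamma_i$. The nonzero products of basis elements are
\begin{equation}\label{EqTable}
b_{ij}a_1=b_{i,j-1}\quad(j\geqslant1),\qquad b_{i0}a_l=b_{l,\gamma_l}\quad(i\leqslant l\leqslant r).
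\end{equation}
This algebra satisfies the identity $x(yz)\equiv0$. Put $\theta(b_{ij}):=j$. Together with $\theta(a_i)=\gamma_i$, this makes $\theta$ additive on the products~(\ref{EqTable}).

Denote by $A^+(\gamma)$ and $A^-(\gamma)$ the same vector space with the products $xy+yx$ and $xy-yx$, respectively. The first algebra is commutative and the second is anticommutative. In all three algebras the product of a state by a letter, in this order, is the same.

As in~\cite{GJJ}, the upper bound comes from the weight of a nonzero product.

\begin{lemma}\label{LemmaWeightProduct}
Suppose a product of $n\geqslant2$ elements of $\mathcal B$, with any arrangement of brackets, is nonzero in $A(\gamma)$, $A^+(\gamma)$ or $A^-(\gamma)$. Then exactly one factor is a state, and the total weight of the other factors is at most $\gamma_r$.
\end{lemma}
\begin{proof}
A nonzero product of two basis elements involves one letter and one state, and up to sign it is a state whose weight is the sum of their weights. By induction on $n$, a nonzero product of $n$ basis elements involves exactly one state, and up to sign it is a state whose weight is the sum of the weights of all factors. It remains to note that the weights of states lie between $0$ and $\gamma_r$.
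\end{proof}

The condition $i\leqslant l$ in~(\ref{EqTable}) allows us to compute the lower bound without using representations of symmetric groups. Consider the words $w_i:=a_ia_1^{\gamma_i}$ of weight $0$, where $2\leqslant i\leqslant r$. For a word $v$, denote by $b_{20}v$ the left-normed product of $b_{20}$ and the letters of $v$.

\begin{lemma}\label{LemmaRigid}
Let $v$ be a word of weight $0$ that contains each $a_i$ exactly $n_i$ times. Then $b_{20}v\ne0$ if and only if $v=w_2^{n_2}\cdots w_r^{n_r}$. In this case $b_{20}v=b_{i0}$ for some $i$.
\end{lemma}
\begin{proof}
By~(\ref{EqTable}), the state $b_{i0}$ can be followed exactly by the letters $a_l$ with $l\geqslant i$. After $a_l$, the next $\gamma_l$ letters must equal $a_1$, and they lead to $b_{l0}$. Hence $b_{20}v\ne0$ if and only if $v$ is a prefix of a product of words $w_l$ with non-decreasing indices. A non-empty proper prefix of $w_l$ has positive weight. Since $\theta(v)=0$, the last block of $v$ is complete, and the number of blocks $w_l$ is $n_l$.
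\end{proof}

We can now estimate the codimensions from both sides.

\begin{lemma}\label{LemmaCodimensions}
Let $A$ be one of $A(\gamma)$, $A^+(\gamma)$, $A^-(\gamma)$, and let $\alpha=\alpha(\gamma)$. There exist $C_1,C_2>0$ such that
$$C_1n^{\frac{1-r}2}\alpha^n\leqslant c_n(A)\leqslant C_2n\alpha^n\qquad\text{for all }n\geqslant2.$$
\end{lemma}
\begin{proof}
By Lemmas~\ref{LemmaWeightProduct} and~\ref{LemmaUpperWords}, all elements of $P_n$ vanish outside one subset of $\mathcal B^n$ of cardinality at most $n(\dim A)\zeta^{-\gamma_r}\alpha^{n-1}$. Multiplying this number by $\dim A$, we get the upper bound.

For the lower bound, take $n_1,\ldots,n_r$ and $\ell$ from Lemma~\ref{LemmaLowerWords} applied to $n-1$. Put $w=w_2^{n_2}\cdots w_r^{n_r}$. Since $n_1=\sum_{i\geqslant2}\gamma_in_i$, the word $w$ contains each $a_i$ exactly $n_i$ times. Let $U$ be the set of all rearrangements of $w$. For every $u=u_1\cdots u_\ell\in U$ choose $\sigma_u\in S_\ell$ with $u_{\sigma_u(1)}\cdots u_{\sigma_u(\ell)}=w$, and put
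$$f_u:=x_0x_{\sigma_u(1)}\cdots x_{\sigma_u(\ell)}x_{\ell+1}\cdots x_{n-1}\in P_n.$$

For $u'\in U$ consider the following substitution. We take $x_0=b_{20}$ and $x_j=u'_j$ for $1\leqslant j\leqslant\ell$. For $x_{\ell+1},\ldots,x_{n-1}$ we take the first $n-1-\ell$ letters of the infinite word $w_rw_rw_r\cdots$. These letters keep any state $b_{i0}$ nonzero. By Lemma~\ref{LemmaRigid}, the value of $f_u$ is nonzero if and only if
$$u'_{\sigma_u(1)}\cdots u'_{\sigma_u(\ell)}=w,$$
that is, if and only if $u'=u$. Therefore, the $f_u$ are linearly independent modulo $\Id(A)$, and
$$c_n(A)\geqslant|U|=\frac{\ell!}{n_1!\cdots n_r!}.$$
Lemma~\ref{LemmaLowerWords} completes the proof.
\end{proof}

\begin{theorem}\label{TheoremExponents}
Let $F$ be a field and let $\alpha\geqslant1$ be a real algebraic number. Then there exists a finite dimensional $F$-algebra $A$, with structure constants in $\lbrace0,1,-1\rbrace$, such that $\PIexp(A)$ exists and equals $\alpha$. One can choose $A$ to satisfy $x(yz)\equiv0$, or to be commutative, or to be anticommutative.
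\end{theorem}
\begin{proof}
For $\alpha>1$ apply Theorem~\ref{TheoremWeights} and Lemma~\ref{LemmaCodimensions}. For $\alpha=1$ take the algebra with basis $a,b$ and the only nonzero product $ba=b$, or its commutative or anticommutative version. A nonzero product of $n\geqslant2$ basis elements contains $b$ exactly once and equals $\pm b$. Since $ba\cdots a\ne0$, we have $1\leqslant c_n(A)\leqslant n$.
\end{proof}

\section{The unital case}\label{SectionUnital}

Denote by $A^\sharp=F\cdot1\oplus A$ the algebra obtained from $A$ by adjoining a unit. Zaicev and Repov\v s~\cite{ZaiRepUnit} found a family of algebras for which this operation increases the PI-exponent by $1$. The same happens for our algebras, since the unit behaves as one more letter of weight $0$.

\begin{lemma}\label{LemmaUnit}
For every weight system $\gamma$ we have $\PIexp\bigl(A(\gamma)^\sharp\bigr)=\alpha(\gamma)+1$.
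\end{lemma}
\begin{proof}
Let $\gamma^\sharp$ be the weight system obtained from $\gamma$ by inserting one more weight $0$, which we assign to the element $1$. Then $\alpha(\gamma^\sharp)=\alpha(\gamma)+1$.

Consider a nonzero product of elements of $\mathcal B\cup\lbrace1\rbrace$. After deleting the factors $1$, we are left with nothing, with one element of $\mathcal B$, or with a product as in Lemma~\ref{LemmaWeightProduct}. Hence at most one factor is a state, and the total weight of the other factors is at most $\gamma_r$. Lemma~\ref{LemmaUpperWords} for $\gamma^\sharp$ gives
$$c_n\bigl(A(\gamma)^\sharp\bigr)\leqslant Cn\,\alpha(\gamma^\sharp)^n$$
for some $C>0$.

For the lower bound, consider the operators $\Lambda_x(f):=xf$ and $\Gamma_x(f):=fx-xf$. For every state $b$ we have
\begin{equation}\label{EqTests}
\Lambda_1(b)=b,\qquad\Lambda_{a_i}(b)=0,\qquad\Gamma_1(b)=0,\qquad\Gamma_{a_i}(b)=ba_i.
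\end{equation}
Apply Lemma~\ref{LemmaLowerWords} to $\gamma^\sharp$ and $n-1$. Denote the resulting multiplicities of $1,a_1,\ldots,a_r$ by $n_0,n_1,\ldots,n_r$, and their sum by $\ell$. Put $w=1^{n_0}w_2^{n_2}\cdots w_r^{n_r}$, regarded as a word of length $\ell$ in the enlarged alphabet. Define $U$, the permutations $\sigma_u$ and the substitutions as in the proof of Lemma~\ref{LemmaCodimensions}.

Let $f_u\in P_n$ be obtained from $x_0$ by applying, in this order,
\begin{itemize}
\item the operators $\Lambda_{x_{\sigma_u(j)}}$ for $1\leqslant j\leqslant n_0$;
\item the operators $\Gamma_{x_{\sigma_u(j)}}$ for $n_0<j\leqslant\ell$;
\item the operators $\Gamma_{x_j}$ for $\ell<j\leqslant n-1$.
\end{itemize}
By~(\ref{EqTests}) and Lemma~\ref{LemmaRigid}, the value of $f_u$ under the substitution attached to $u'$ is nonzero if and only if $u'=u$. Thus $c_n\bigl(A(\gamma)^\sharp\bigr)\geqslant|U|$, and Lemma~\ref{LemmaLowerWords} yields the required lower bound.
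\end{proof}

\begin{theorem}\label{TheoremUnital}
Let $F$ be a field and let $\alpha\geqslant2$ be a real algebraic number. Then there exists a finite dimensional unital $F$-algebra $A$ such that $\PIexp(A)$ exists and equals $\alpha$.
\end{theorem}
\begin{proof}
If $\alpha>2$, choose $\gamma$ with $\alpha(\gamma)=\alpha-1$ by Theorem~\ref{TheoremWeights} and apply Lemma~\ref{LemmaUnit}.

If $\alpha=2$, adjoin a unit to the algebra with basis $a,b$ and the only nonzero product $ba=b$. A nonzero product of basis elements contains $b$ at most once, so $c_n(A)\leqslant3(n+1)2^n$. The construction from Lemma~\ref{LemmaUnit}, with $b$ in place of $b_{20}$ and $w=1^sa^{n-1-s}$, gives $c_n(A)\geqslant\binom{n-1}s$. It remains to take $s=\left[\frac{n-1}2\right]$.
\end{proof}

\begin{remark}
The assumption $\alpha\geqslant2$ is natural. By a theorem of Zaicev~\cite{ZaiUnit}, a finite dimensional unital algebra over a field of characteristic $0$ cannot have a PI-exponent strictly between $1$ and $2$.
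\end{remark}

\begin{thebibliography}{99}

\bibitem{BanDrm} C.~Banderier, M.~Drmota, Formulae and asymptotics for coefficients of algebraic functions, \textit{Combin. Probab. Comput.} \textbf{24} (2015), 1--53.

\bibitem{BerReu} J.~Berstel, C.~Reutenauer, \textit{Noncommutative rational series with applications}, Cambridge University Press, 2011.

\bibitem{ChoSch} N.~Chomsky, M.-P.~Sch\"utzenberger, The algebraic theory of context-free languages, in: \textit{Computer programming and formal systems}, North-Holland, 1963, 118--161.

\bibitem{FlaSed} P.~Flajolet, R.~Sedgewick, \textit{Analytic combinatorics}, Cambridge University Press, 2009.

\bibitem{GiaMisZai} A.~Giambruno, S.~Mishchenko, M.~Zaicev, Codimensions of algebras and growth functions, \textit{Adv. Math.} \textbf{217} (2008), 1027--1052.

\bibitem{GiaSheZai} A.~Giambruno, I.~Shestakov, M.~Zaicev, Finite-dimensional non-associative algebras and codimension growth, \textit{Adv. in Appl. Math.} \textbf{47} (2011), 125--139.

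\bibitem{GiaZai} A.~Giambruno, M.~Zaicev, Exponential codimension growth of PI algebras: an exact estimate, \textit{Adv. Math.} \textbf{142} (1999), 221--243.

\bibitem{GJJ} A.~Gordienko, G.~Janssens, E.~Jespers, Semigroup graded algebras and graded PI-exponent, \textit{Israel J. Math.} \textbf{220} (2017), 387--452.

\bibitem{Handelman} D.~Handelman, Spectral radii of primitive integral companion matrices and log concave polynomials, in: \textit{Symbolic dynamics and its applications}, Contemp. Math. \textbf{135}, Amer. Math. Soc., 1992, 231--237.

\bibitem{Lind} D.~Lind, The entropies of topological Markov shifts and a related class of algebraic integers, \textit{Ergodic Theory Dynam. Systems} \textbf{4} (1984), 283--300.

\bibitem{MisVal} S.~Mishchenko, A.~Valenti, Correspondence between some metabelian varieties and left nilpotent varieties, \textit{J. Pure Appl. Algebra} \textbf{225} (2021).

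\bibitem{Poincare} H.~Poincar\'e, Sur les \'equations alg\'ebriques, \textit{C. R. Acad. Sci. Paris} \textbf{97} (1883), 1418--1419.

\bibitem{Polya} G.~P\'olya, \"Uber positive Darstellung von Polynomen, \textit{Vierteljschr. Naturforsch. Ges. Z\"urich} \textbf{73} (1928), 141--145.

\bibitem{Renyi} A.~R\'enyi, Representations for real numbers and their ergodic properties, \textit{Acta Math. Acad. Sci. Hungar.} \textbf{8} (1957), 477--493.

\bibitem{VerZaiMis} A.\,B.~Verevkin, M.\,V.~Zaicev, S.\,P.~Mishchenko, A sufficient condition for coincidence of lower and upper exponents of the variety of linear algebras, \textit{Moscow Univ. Math. Bull.} \textbf{66} (2011), 86--89.

\bibitem{ZaiLie} M.\,V.~Zaicev, Integrality of exponents of growth of identities of finite-dimensional Lie algebras, \textit{Izv. Math.} \textbf{66} (2002), 463--487.

\bibitem{ZaiUnit} M.\,V.~Zaicev, Identities of unitary finite-dimensional algebras, \textit{Algebra and Logic} \textbf{50} (2011), 381--404.

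\bibitem{ZaiRepFour} M.\,V.~Zaicev, D.~Repov\v s, A four-dimensional simple algebra with fractional PI-exponent, \textit{Math. Notes} \textbf{95} (2014), 487--499.

\bibitem{ZaiRepUnit} M.\,V.~Zaicev, D.~Repov\v s, Exponential growth of codimensions of identities of algebras with unity, \textit{Sb. Math.} \textbf{206} (2015), 1440--1462.

\end{thebibliography}

\end{document}
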